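\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\begin{center}
\textbf{Elementary Divisors of the Shapovalov Form: A Short Proof by Plethysm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction/Prospectus}

Let $\g$ be the untwisted affine Kac-Moody algebra attached to an
$l\times l$ Cartan matrix $A=(a_{ij})$ of type $ADE$. Acting on a
highest weight vector of the basic representation, the divided powers
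of the Chevalley generators produce a lattice $V_\Z$ on which the
Shapovalov form is integral. Its weights are $w\Ld_0-d\delta$, with $w$
in the affine Weyl group, $\delta$ the null root and $d\geq0$. Brundan
and Kleshchev \cite{bk} found the determinant of the form on each
weight space. Hill \cite{h} reduced the finer problem of its elementary
divisors to the same problem for the \emph{$s$-forms}
\[
\la p_\ld,p_\mu\ra_s=\delta_{\ld\mu}\,s^{l(\ld)}z_\ld
\qquad(s=1,2,\ldots)
\]
on the ring $\Ld=\bigoplus_{d\geq0}\Ld^d$ of symmetric functions over
$\Z$. Here $p_\ld$ is a power sum, $l(\ld)$ is the number of parts of
$\ld$, $m_n(\ld)$ is the number of parts equal to $n$, and
$z_\ld=\prod_n n^{m_n(\ld)}m_n(\ld)!$.

Given a prime $p$, with $p$-adic valuation $\nu$, and an integer
$r\geq1$, put
\begin{equation}\label{eqn:D}
D_r(\ld)=\prod_{n:\ \nu(n)<r}p^{(r-\nu(n))m_n(\ld)+\nu(m_n(\ld)!)}.
\end{equation}
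Since $\nu(a!)=\sum_{j\geq1}\lfloor a/p^j\rfloor$, this is the number
denoted $D_r(\ld)$ in \cite{h}. The purpose of this paper is to give a
short proof of the following theorem.

\begin{thm}\label{thm:main}
For every prime $p$ and all $r\geq1$, $d\geq0$, the elementary divisors
of the $p^r$-form on $\Ld^d$, counted with multiplicity, are the numbers
$D_r(\ld)$, $\ld\vdash d$.
\end{thm}

Write $X\sim Y$ if $Y=UXW$ for unimodular integer matrices $U$ and $W$.
For $s\geq 1$, let $\vartheta_s(\ld)$ be the product of the numbers
(\ref{eqn:D}) over the prime powers $p^r$ in the factorization of $s$.
Hill's reductions then give the following.

\begin{cor}\label{cor:main}
Suppose $A\sim\diag(a_1,\ldots,a_l)$ with all $a_k\geq1$. A Gram matrix
$C$ of the Shapovalov form on the $(w\Ld_0-d\delta)$-weight space of
$V_\Z$ satisfies
\[
C\sim\diag\Big(\vartheta_{a_1}(\ld^{(1)})\cdots\vartheta_{a_l}(\ld^{(l)})
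\ :\ |\ld^{(1)}|+\cdots+|\ld^{(l)}|=d\Big).
\]
\end{cor}

The case $r\leq p$ of Theorem \ref{thm:main} is the main theorem of
\cite{h} (Theorem 1.3 there). Hill proved it by constructing
$\Z$-bases of $\Ld$ through several nested inductions, and conjectured
the general case. Bessenrodt and Hill \cite{bh} checked that the
conjecture predicts the right determinant, and showed that it implies
the conjecture of K\"ulshammer, Olsson and Robinson \cite{kor} on the
generalized Cartan invariants of symmetric groups. Evseev \cite{e}
proved the theorem for all $r$. He uses Brauer's characterization of
characters to pass to a matrix indexed by partitions into powers of
$p$, and then determines the invariants of that matrix by a
combinatorial argument \cite[\S\S4--5]{e}. Evseev and Tsuchioka
\cite{et} extended this method to specializations of graded Cartan
matrices; in \cite[\S1.3]{et} they note that the proof in \cite{e} is
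technical and leaves the result without a conceptual explanation.

The proof given here treats all $p$ and $r$ at once, and uses neither
induction nor character theory. The $p^r$-form is represented by the
ring endomorphism $\theta:p_n\mapsto p^rp_n$ of $\Ld$. A closed formula
gives elements $b_\ld\equiv h_\ld \pmod p$ such that $\theta b_\ld$ is
divisible by $D_r(\ld)$, and a comparison of determinants finishes the
argument. The factor $p^{r-\nu(n)}$ in (\ref{eqn:D}) comes from
differentiating a $p^r$th power, and the factorial is the denominator
of the cycle index of a symmetric group.

The matrix of $\theta$, and the plan of studying the divisibility of
the $\theta h_n$ and then of powers, come from \cite{h}. The
determinant identity is due to \cite{bh}; we give a shorter proof of
it. The new step is Lemma \ref{lem:power}. Theorem \ref{thm:main} is
proved in \S\ref{sec:inv}, from the textbook facts collected in
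\S\ref{sec:sym}. Section \ref{sec:red} reproves Hill's reductions and is
needed only for Corollary \ref{cor:main}.

\section{The $s$-form on the Ring of Symmetric Functions}\label{sec:sym}

Our notation is that of Macdonald \cite[Ch.~I, \S\S2, 4]{m}. The
complete functions $h_\ld$ and the monomial functions $m_\ld$ are
$\Z$-bases of $\Ld$, dual to each other for $\la\cdot,\cdot\ra_1$, and
\begin{equation}\label{eqn:H}
H(t):=\sum_{n\geq0}h_nt^n=\prod_i(1-x_it)^{-1}
=\exp\Big(\sum_{k\geq1}\frac{p_kt^k}{k}\Big)
=\sum_\mu\frac{p_\mu}{z_\mu}\,t^{|\mu|}.
\end{equation}

Let $\theta_s$ be the algebra endomorphism of
$\Ld_\Q=\Q[p_1,p_2,\ldots]$ with $\theta_sp_n=sp_n$. By (\ref{eqn:H})
we have $\theta_sH(t)=H(t)^s$, so $\theta_s$ preserves $\Ld$. Clearly
$\la f,g\ra_s=\la f,\theta_sg\ra_1$. Hence the Gram matrix
\[
X_s=\big(\la m_\ld,h_\mu\ra_s\big)_{\ld,\mu\vdash d}
\]
is the matrix of $\theta_s$ on $\Ld^d$ in the basis $(h_\ld)$. The
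$p_\ld$ are eigenvectors of $\theta_s$, so
\begin{equation}\label{eqn:det}
\det X_s=\prod_{\ld\vdash d}s^{l(\ld)}.
\end{equation}

Next we recall two properties of plethysm \cite[Ch.~I, \S8]{m}, with
their proofs. For $g\in\Ld^n$, $n\geq1$, set
\[
p_k[g]=g(x_1^k,x_2^k,\ldots),\qquad
p_\mu[g]=\prod_{i=1}^{l(\mu)}p_{\mu_i}[g],\qquad
h_m[g]=\sum_{\mu\vdash m}\frac{p_\mu[g]}{z_\mu}.
\]
The substitution $x_i\mapsto x_i^k$ is a ring homomorphism sending
$p_j$ to $p_{jk}$, so it commutes with $\theta_s$:
\begin{equation}\label{eqn:commute}
\theta_s\big(p_k[g]\big)=p_k[\theta_sg].
\end{equation}
If $g=\sum_\alpha c_\alpha x^\alpha$ is the expansion of $g$ in
monomials, then, as in (\ref{eqn:H}),
\[
\sum_{m\geq0}h_m[g]\,t^m=\exp\Big(\sum_{k\geq1}\frac{p_k[g]\,t^k}{k}\Big)
=\prod_\alpha(1-x^\alpha t)^{-c_\alpha}.
\]
The $c_\alpha$ are integers, so the product has integer coefficients.
Therefore
\begin{equation}\label{eqn:integral}
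h_m[g]\in\Ld.
\end{equation}

Finally, two nonsingular integer matrices $X,Y$ of the same size satisfy
$X\sim Y$ exactly when the finite groups $\coker X$ and $\coker Y$ are
isomorphic. An integer matrix whose determinant is prime to $p$ is
invertible over the local ring $\Z_{(p)}$. Multiplying $X$ by such a
matrix, on either side, therefore leaves the $p$-part of $\coker X$
unchanged up to isomorphism.

\section{Two Reductions}\label{sec:red}

The propositions of this section are forms of
\cite[Theorems 1.1 and 1.2]{h}.

\subsection{From the Shapovalov Form to the $s$-forms}
Write $p_n^{(i)}$ and $H^{(i)}(t)$ for $p_n$ and $H(t)$ in the $i$th
factor of $\Ld^{\otimes l}$, and put
$\partial_n^{(i)}=n\,\partial/\partial p_n^{(i)}$. Let
$\la\cdot,\cdot\ra_S$ be the bilinear form on $\Ld_\Q^{\otimes l}$ for
which distinct degrees are orthogonal, $\la1,1\ra_S=1$, and
\[
\la p_n^{(i)}f,g\ra_S=\Big\la f,\sum_ja_{ij}\partial_n^{(j)}g\Big\ra_S.
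\]
Like \cite{h}, we take one fact about $V_\Z$ from Brundan and Kleshchev
\cite[Lemma 4.1 and Theorem 4.5]{bk}: the matrix $C$ of Corollary
\ref{cor:main} is equivalent under $\sim$ to a Gram matrix of
$\la\cdot,\cdot\ra_S$ on the degree $d$ part of $\Ld^{\otimes l}$.

\begin{prp}\label{prp:tensor}
If $A\sim\diag(a_1,\ldots,a_l)$ with all $a_k\geq1$, then $C$ is
equivalent to the matrix of
$\theta_{a_1}\otimes\cdots\otimes\theta_{a_l}$ on the degree $d$ part of
$\Ld^{\otimes l}$.
\end{prp}

\begin{proof}
For an $l\times l$ integer matrix $M$, define an algebra endomorphism
by $\theta_Mp_n^{(j)}=\sum_iM_{ij}p_n^{(i)}$. It sends $H^{(j)}(t)$ to
$\prod_iH^{(i)}(t)^{M_{ij}}$, so it preserves $\Ld^{\otimes l}$. Since
$\theta_{MN}=\theta_M\theta_N$, it is an automorphism of
$\Ld^{\otimes l}$ when $M$ is unimodular.

The tensor power of the $1$-form is unimodular, and makes
$\partial_n^{(i)}$ adjoint to multiplication by $p_n^{(i)}$. The chain
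rule gives
$\partial_n^{(i)}\theta_A=\theta_A\sum_ja_{ij}\partial_n^{(j)}$, whence
$\la f,g\ra_S=\la f,\theta_Ag\ra_1$. Thus $C$ is equivalent to the
matrix of $\theta_A$ in degree $d$. If $UAW=\diag(a_1,\ldots,a_l)$ with
$U,W$ unimodular, then
$\theta_U\theta_A\theta_W=\theta_{a_1}\otimes\cdots\otimes\theta_{a_l}$.
\end{proof}

\subsection{One Prime at a Time}

\begin{prp}\label{prp:primes}
The group $\coker X_s$ is isomorphic to the direct sum of the groups
$\coker X_{p^r}$, over the prime powers $p^r$ in the factorization of
$s$.
\end{prp}

\begin{proof}
By (\ref{eqn:det}), only primes dividing $s$ can divide $\det X_s$. If
$s=p^ru$ with $p\nmid u$, then $X_s=X_{p^r}X_u$, where $\det X_{p^r}$ is
a power of $p$ and $\det X_u$ is prime to $p$. So the $p$-part of
$\coker X_s$ is isomorphic to $\coker X_{p^r}$.
\end{proof}

Theorem \ref{thm:main} and Proposition \ref{prp:primes} give
$X_s\sim\diag(\vartheta_s(\ld):\ld\vdash d)$ for all $s$ and $d$.
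Applying this to each tensor factor in Proposition \ref{prp:tensor}
yields Corollary \ref{cor:main}.

\section{The Invariant Factors}\label{sec:inv}

Fix $p$, $r$ and $d$, and abbreviate $\theta=\theta_{p^r}$ and
$X=X_{p^r}$.

\subsection{Two Divisibility Properties}

\begin{lem}\label{lem:h}
If $\nu(n)<r$, then $\theta h_n\in p^{r-\nu(n)}\Ld$.
\end{lem}

\begin{proof}
Differentiating $\sum_n(\theta h_n)t^n=H(t)^{p^r}$ gives
\[
\sum_{n\geq1}n\,(\theta h_n)\,t^{n-1}=p^rH(t)^{p^r-1}H'(t).
\]
Hence $n\,\theta h_n\in p^r\Ld$, and $\Ld$ is a free $\Z$-module.
\end{proof}

If $q$ divides $\theta f$, then $q^m$ divides $\theta(f^m)$. The next
lemma gains a further factor $m!$ by changing $f^m$ only modulo $q$.

\begin{lem}\label{lem:power}
Let $n,q\geq1$ and $m\geq0$ be integers, and let $f\in\Ld^n$ satisfy
$\theta f\in q\Ld$. Then
\[
f^{[m]}:=\sum_{\mu\vdash m}\frac{m!}{z_\mu}\,q^{m-l(\mu)}\,p_\mu[f]
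\]
lies in $\Ld^{nm}$, and
\[
f^{[m]}\equiv f^m\pmod{q\Ld},\qquad
\theta\big(f^{[m]}\big)\in q^m\,m!\,\Ld.
\]
\end{lem}

\begin{proof}
The number $m!/z_\mu$ is an integer, as it counts the permutations of
cycle type $\mu$. The term $\mu=(1^m)$ equals $f^m$, and every other
term has $l(\mu)<m$ and so lies in $q\Ld^{nm}$.

Write $\theta f=qg$ with $g\in\Ld^n$. By (\ref{eqn:commute}),
$\theta(p_k[f])=q\,p_k[g]$, and so
$\theta(p_\mu[f])=q^{l(\mu)}p_\mu[g]$. Therefore
\[
\theta\big(f^{[m]}\big)
=q^m\,m!\sum_{\mu\vdash m}\frac{p_\mu[g]}{z_\mu}
=q^m\,m!\,h_m[g],
\]
and $h_m[g]\in\Ld$ by (\ref{eqn:integral}).
\end{proof}

\subsection{The Determinant}
The following identity was first proved in \cite[\S4]{bh}.

\begin{lem}\label{lem:det}
$\prod_{\ld\vdash d}D_r(\ld)=\det X$.
\end{lem}

\begin{proof}
Let $P(j)$ be the number of partitions of $j$, with $P(j)=0$ for $j<0$.
For $n,k\geq1$, deleting $k$ parts equal to $n$ shows that exactly
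$P(d-nk)$ partitions $\ld$ of $d$ have $m_n(\ld)\geq k$. By
(\ref{eqn:D}),
\[
\nu(D_r(\ld))=\sum_{n:\ \nu(n)<r}\ \sum_{k=1}^{m_n(\ld)}
\big(r+\nu(k)-\nu(n)\big),
\]
and hence
\[
\sum_{\ld\vdash d}\nu(D_r(\ld))
=\sum_{\substack{n,k\geq1\\ \nu(n)<r}}P(d-nk)\big(r+\nu(k)-\nu(n)\big).
\]
The condition $\nu(n)<r$ can be dropped from the last sum. Indeed, the
missing terms, those with $n=p^rj$, add up to
\[
\sum_{j,k\geq1}P(d-p^rjk)\big(\nu(k)-\nu(j)\big),
\]
which vanishes because exchanging $j$ and $k$ reverses its sign. Once
the condition is dropped, the contribution of $\nu(k)-\nu(n)$ vanishes
for the same reason. What remains is
\[
r\sum_{n,k\geq1}P(d-nk)=r\sum_{\ld\vdash d}\sum_{n\geq1}m_n(\ld)
=r\sum_{\ld\vdash d}l(\ld).
\]
Now compare with (\ref{eqn:det}).
\end{proof}

\subsection{The Main Result}
We prove Theorem \ref{thm:main} together with the generating series
version that closes \cite{h}, in both cases without the hypothesis
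$r\leq p$.

\begin{thm}
Let $D=\diag(D_r(\ld):\ld\vdash d)$. Then $X\sim D$. Consequently $\Ld$
has homogeneous $\Z$-bases $(G_\ld)$ and $(N_\ld)$ with
\[
\prod_{i,j}(1-x_iy_j)^{-p^r}=\sum_\ld D_r(\ld)\,G_\ld(x)N_\ld(y).
\]
\end{thm}

\begin{proof}
For $\nu(n)<r$, Lemma \ref{lem:h} allows us to apply Lemma
\ref{lem:power} with $f=h_n$ and $q=p^{r-\nu(n)}$, which is a multiple
of $p$. For $\ld\vdash d$, set
\[
b_\ld=\prod_{n:\ \nu(n)<r}h_n^{[m_n(\ld)]}
\prod_{n:\ \nu(n)\geq r}h_n^{m_n(\ld)}\ \in\Ld^d.
\]
As $\theta$ is a ring endomorphism of $\Ld$, Lemma \ref{lem:power} gives
\[
b_\ld\equiv h_\ld\pmod{p\Ld},\qquad \theta b_\ld\in D_r(\ld)\Ld.
\]
Let $B$ and $E$ be the integer matrices whose columns express the
$b_\ld$ and the $\theta b_\ld/D_r(\ld)$, respectively, in the basis
$(h_\mu)$. Then $B$ is congruent to the identity modulo $p$, and
\[
XB=ED.
\]
By Lemma \ref{lem:det}, $\det E=\det B\equiv1\pmod p$. So $B$ and $E$
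are invertible over $\Z_{(p)}$, and $\coker X$ and $\coker D$ have
isomorphic $p$-parts. Both are $p$-groups, since $\det X=\det D$ is a
power of $p$. Hence $X\sim D$.

For the second statement, the part of bidegree $(d,d)$ in
$\prod_{i,j}(1-x_iy_j)^{-p^r}=\prod_jH(y_j)^{p^r}$ is
\[
\sum_{\beta\vdash d}(\theta h_\beta)(x)\,m_\beta(y)
=\sum_{\alpha,\beta\vdash d}X_{\alpha\beta}\,h_\alpha(x)m_\beta(y).
\]
In each degree, write $X=UDW$ with $U,W$ unimodular, and take
$G_\ld=\sum_\alpha U_{\alpha\ld}h_\alpha$ and
$N_\ld=\sum_\beta W_{\ld\beta}m_\beta$.
\end{proof}

\begin{rmk}
Take $p=d=2$ and $s=2^r$. Then $b_{(1^2)}=p_1^2+sp_2$ and
$b_{(2)}=h_2$, and
\[
\theta b_{(1^2)}=2s^2\,h_2,\qquad
\theta b_{(2)}=\frac s2\,\big((s-1)h_1^2+2h_2\big).
\]
The elementary divisors are $2s^2$ and $s/2$, and $\det B=\det E=1-s$.
Thus the $b_\ld$ need not be a basis over $\Z$. The proof requires only
that they be a basis over $\Z_{(p)}$.
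\end{rmk}

\end{document}
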